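\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\fr}{\mathfrak{r}}
\begin{document}

\title{Filtered $(\varphi,N)$-modules of arbitrary rank\\ with Galois descent data and coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. In every dimension we list, without repetition, the de Rham representations of $G_K$ whose Hodge--Tate weights are distinct for at least one embedding of $K$. No condition is placed on $p$, Frobenius, the monodromy or the descent data. For arbitrary weights we determine the number of repetitions that an algebraic list of irreducible representations must have. When $[K:\Qp]\geq3$, the indecomposable representations of dimension $n>1$ can always be listed without repetition if and only if $n$ is prime.
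\end{abstract}

\section{Introduction}

Fix a prime $p$ and an extension $K/\Qp$ of finite degree $d$. We take coefficients in $E=\overline{\mathbb Q}_p$, which amounts to using a finite coefficient field that may be enlarged at will. An $n$-dimensional de Rham representation $V$ of $G_K$ has a Weil--Deligne representation $W$, which we do \emph{not} Frobenius-semisimplify. For each embedding $\sigma:K\to E$ it also has \emph{weights} $k_{\sigma,1}\geq\dots\geq k_{\sigma,n}$, the jumps of its Hodge filtration. These are the opposites of its labeled Hodge--Tate weights. We call $(W,k)$ the \emph{type} of $V$. The problem is to list the representations of a given type.

In dimension two this was done over $\Qp$, in increasing generality, by Fontaine--Mazur \cite{FM}, Breuil--M\'ezard \cite{BM}, Savitt \cite{Sa} and Ghate--M\'ezard \cite{GM}. Dousmanis \cite{Do1} settled the case of arbitrary $K$, and Imai \cite{Im} gave another treatment for odd $p$. In dimension three, Dousmanis \cite{Do2} treated semistable representations with distinct Frobenius eigenvalues over unramified $K$, and Park \cite{Pa} treated semistable representations of $G_{\Qp}$ with distinct weights. In higher dimension, Ding \cite{Di} and He \cite{He} study the Hodge parameters of non-critical representations, with a view to the $p$-adic Langlands program. We know of no complete list beyond dimension three, nor in dimension three for general $K$.

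\begin{theorem}\label{A}
Let $n$, $K$ and $p$ be arbitrary, and let $(W,k)$ be a type satisfying one of the following conditions:
\begin{itemize}
\item[\textup{(R)}] the weights at some embedding $\sigma_0$ are distinct;
\item[\textup{(S)}] no two indecomposable summands of $W$ are isomorphic.
\end{itemize}
The isomorphism classes of de Rham representations of type $(W,k)$ are in bijection with the weakly admissible normal forms of Definition \ref{nf}.

A normal form consists of an ordering of the weights and a unitriangular matrix for each embedding. The normal forms fall into finitely many families, each cut out of a torus by explicit rank conditions. If $W$ has no repeated irreducible constituent, each family is a whole torus. Weak admissibility is the nonvanishing of an explicit determinant, the subrepresentations are the invariant subspaces of an explicit set of matrices, and the indecomposable summands are the components of a graph.
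\end{theorem}

For $n=2$, condition (R) fails only when all the filtrations are trivial, and then $W$ determines $V$. So Theorem \ref{A} extends the classification of \cite{Do1} to every rank.

One would like to drop (R) and (S). This is impossible, and the obstruction can be measured exactly. By an \emph{algebraic list} we mean finitely many morphisms from varieties to the variety of filtrations on $W$. A class occurs once for each point that maps to it.

\begin{theorem}\label{B}
Let $(W,k)$ be any type. Let $h$ be the greatest common divisor of the multiplicities of the indecomposable summands of $W$ and the multiplicities of the weights at each embedding.
\begin{enumerate}
\item The indecomposable representations of type $(W,k)$ have an algebraic list in which every class occurs at least once and at most $h$ times.
\item Suppose that an irreducible representation of this type exists. In any algebraic list in which every irreducible class occurs a finite, nonzero number of times, the general irreducible class occurs a multiple of $h$ times.
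\end{enumerate}
\end{theorem}

For $d\geq3$ it follows that lists without repetition exist for all types of dimension $n>1$ exactly when $n$ is prime (Corollary \ref{prime}). We also determine numerically which types occur, and which occur for irreducible representations, whenever $N=0$ or Frobenius is semisimple (Theorem \ref{occur}). Earlier existence criteria \cite{FR,BS,Hu} fix only the isocrystal over an algebraically closed residue field, or the Frobenius-semisimplification of $W$. Finally, we find all indecomposable representations with distinct weights at every embedding that are determined by their type (Corollary \ref{rigid}).

Three limitations should be stated. Outside (R) and (S), the list of Theorem \ref{B} is shown to exist but is not given in closed form. The smaller families in Theorem \ref{A} may be defined by equations, and we do not claim that they are rational. Theorem \ref{occur} does not cover the case where $N\neq0$ and Frobenius is not semisimple, although Theorems \ref{A} and \ref{B} do.

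Several of the tools come from elsewhere. The pivots of Section \ref{filtrations} adapt Pukanszky's cross-sections for unipotent groups \cite{Pu}. They are close in spirit to Belitskii's algorithm for linear matrix problems (see \cite{Se}), which in general uses eigenvalues and an ordering of the field. The link between weak admissibility and invariant theory is in \cite{To}, and the determinantal test rests on \cite{Ki,DM}. Theorem \ref{occur} combines Klyachko's use of Schubert calculus \cite{Kly} with a resolution of the kind found in \cite{CFR}. For quivers the role of the number $h$ is known from \cite{Sc,RS}, and our index computation follows the idea of \cite{KM}.

Section \ref{modules} reduces the problem to linear algebra and fixes a standard basis. Section \ref{filtrations} normalizes the filtrations, and Section \ref{invariants} computes their invariants. Section \ref{wa} treats weak admissibility. Section \ref{classes} contains the list and the proof of Theorem \ref{B}, and Section \ref{consequences} draws the consequences.

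\subsection{Potentially semistable representations}

Let $L/K$ be a finite Galois extension, and let $L_0$ be the maximal subfield of $L$ unramified over $\Qp$. A filtered $(\varphi,N,L/K,E)$-module is a finite free $L_0\otimes_{\Qp}E$-module $D$ with the following structures: a bijective semilinear Frobenius $\varphi$; a linear operator $N$ with $N\varphi=p\varphi N$; a semilinear action of $\Gal(L/K)$ commuting with both; and a finite Galois-stable filtration of $D_L=L\otimes_{L_0}D$. By Colmez--Fontaine \cite{CF} (see \cite[\S3.1]{BM} for coefficients), $D_{\mathrm{st}}^L$ is an equivalence from the representations of $G_K$ that are semistable over $L$ to the weakly admissible modules. Every de Rham representation is semistable over some $L$ \cite{Be}.

\section{Filtered $(\varphi,N,L/K,E)$-modules of rank $n$}\label{modules}

\subsection{Galois descent data}

Let $\Sigma$ be the set of embeddings $K\to E$. Let $\Phi\in W_K$ lift geometric Frobenius, and let $v_K$ be the valuation of $E$ with $v_K(K^\times)=\mathbb Z$. Consider a Weil--Deligne representation $W$ with, for each $\sigma\in\Sigma$, a finite decreasing filtration $\Fil_\sigma$ of its underlying vector space. For a subrepresentation $U\subset W$, with the induced filtrations, put
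\[
t_H(U)=\sum_{\sigma}\sum_j j\dim \operatorname{gr}^j_\sigma U,\qquad t_N(U)=v_K\bigl(\det(\Phi\mid U)\bigr).
\]

\begin{proposition}\label{dictionary}
Filtered $(\varphi,N,L/K,E)$-modules are equivalent to pairs $(W,(\Fil_\sigma))$ as above in which the inertia group of $L$ acts trivially. Such a pair is weakly admissible if and only if
\begin{equation}\label{waeq}
t_H(W)=t_N(W)\quad\text{and}\quad t_H(U)\leq t_N(U)\ \text{ for all subrepresentations }U\subset W.
\end{equation}
In that case the subrepresentations of the Galois representation correspond to the $U$ with $t_H(U)=t_N(U)$.
\end{proposition}

\begin{proof}
Let $W$ be the component of $D$ at a fixed embedding of $L_0$. An element $\gamma\in W_K$ that induces the $a$-th power of absolute Frobenius acts on $W$ by $\gamma\circ\varphi^{-a}$. Without filtrations, this functor is an equivalence \cite[Prop.~4.1]{BS}.

The components of $D_L$ are indexed by the embeddings of $L$. The group $\Gal(L/K)$ permutes them freely, with one orbit above each $\sigma\in\Sigma$. Choose one component in each orbit. A Galois-stable filtration is then the same as an arbitrary filtration on each chosen component. A chosen component is a component of $D$, and a fixed power of $\varphi$ identifies it with $W$, functorially in $D$.

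On submodules, the Hodge and Newton invariants of \cite[\S4]{Do1} are $[L:K]$ times the ones above. If some subobject violates weak admissibility, so does the first step of the Harder--Narasimhan filtration. By its uniqueness, that step is stable under the coefficients and the Galois group. This gives \eqref{waeq}, and the last assertion follows from \cite{CF}.
\end{proof}

From now on a \emph{filtered module} is such a pair. Fix a type $(W,k)$, put $A=\End(W)$, and let $X$ be the product over $\sigma$ of the flag varieties of filtrations of $W$ with weights $k_\sigma$. The isomorphism classes of filtered modules of type $(W,k)$ are the orbits of $A^\times$ on $X$. We set
\[
\delta=\dim X-\dim A+1,\qquad\text{where}\quad \dim X=\#\{(\sigma,i,j):k_{\sigma,i}>k_{\sigma,j}\}.
\]

\subsection{Standard bases}\label{standard}

Write $A=A_0\oplus\operatorname{rad}A$, where $A_0=\prod_b M_{m_b}(E)$ is a subalgebra. The $m_b$ are the multiplicities of the indecomposable summands of $W$. Choose a composition series of $W$ as an $A$-module and split it over $A_0$. This gives $W=S_1\oplus\dots\oplus S_l$, where each \emph{block} $S_a$ is a simple $A_0$-module and $\operatorname{rad}A$ maps $S_a$ into the sum of the earlier blocks. In each block choose a basis on which the relevant factor $M_{m_b}(E)$ acts in the standard way. Concatenating these bases gives a \emph{standard basis} $e_1,\dots,e_n$ of $W$.

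Since $A$ acts faithfully, each factor of $A_0$ acts nontrivially on some block. We \emph{mark} one such block for each factor.

The upper triangular elements of $A$ form a subalgebra
\[
A_+=\mathfrak t\oplus\fr .
\]
Here $\fr$ consists of the strictly upper triangular elements of $A$, and $\mathfrak t$ is spanned by the diagonal matrix units $\varepsilon_1,\dots,\varepsilon_s$ of $A_0$. Each $e_i$ is fixed by exactly one of these, which we call $\varepsilon_{c(i)}$. Put $T=\mathfrak t^\times$, so that $A_+^\times=T\ltimes(1+\fr)$. Under (S) all blocks have dimension one and $A_+=A$.

\section{Galois-stable filtrations}\label{filtrations}

\subsection{Echelon forms}

Let $H$ be the group of tuples $y=(y_\sigma)_{\sigma\in\Sigma}$ of upper unitriangular $n\times n$ matrices. For a triple $\pi=(\sigma,i,j)$ with $i<j$, write $y_\pi=(y_\sigma)_{ij}$. Fix a total order on these triples along which $j-i$ never decreases.

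Let $w=(w_\sigma)$, where $(w_\sigma(1),\dots,w_\sigma(n))$ is an ordering of the weights $k_\sigma$. Call $(\sigma,i,j)$ a \emph{position} if $i<j$ and $w_\sigma(i)<w_\sigma(j)$. Let $C_w\subset H$ consist of the tuples that vanish at every triple other than the positions, and let $Q\subset H$ consist of those that vanish at every position. Both are subgroups, and every element of $H$ is uniquely a product $uq$ with $u\in C_w$ and $q\in Q$. For $u\in C_w$ let $D(w,u)$ be the filtered module with
\[
\Fil^t_\sigma=\langle\, u_\sigma e_j:\ w_\sigma(j)\geq t\,\rangle .
\]
By the Bruhat decomposition, every point of $X$ is $D(w,u)$ for a unique pair $(w,u)$. The integer $w_\sigma(j)$ is the weight induced on $\langle e_1,\dots,e_j\rangle/\langle e_1,\dots,e_{j-1}\rangle$, so $A_+^\times$ preserves each cell $C_w$. An element $t\in T$ acts by $u\mapsto tut^{-1}$. An element $g\in1+\fr$, embedded diagonally in $H$, sends $u$ to the point $g\cdot u\in C_w$ with $gu\in(g\cdot u)Q$.

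\subsection{Pivots}

For $u\in C_w$ and a position $\pi=(\sigma,i,j)$, define a linear form on $\fr$ by
\[
\lambda^u_\pi(x)=(u_\sigma^{-1}xu_\sigma)_{ij}.
\]

\begin{definition}
The position $\pi$ is a \emph{pivot} of $u$ if $\lambda_\pi^u$ is not a linear combination of the forms $\lambda^u_{\pi'}$ at the earlier positions $\pi'$. The point $u$ is \emph{reduced} if $u_\pi=0$ at each of its pivots.
\end{definition}

Let $\fr_\pi(u)$ be the common kernel of the $\lambda^u_{\pi'}$ with $\pi'<\pi$. Then $\pi$ is a pivot exactly when $\lambda^u_\pi$ is nonzero on $\fr_\pi(u)$.

\begin{lemma}\label{step}
Let $u\in C_w$, $x\in\fr$, and let $\pi$ be a position.
\begin{enumerate}
\item The point $(1+x)\cdot u$ agrees with $u$ at all positions before $\pi$ if and only if $x\in\fr_\pi(u)$. In that case its entry at $\pi$ is $u_\pi+\lambda_\pi^u(x)$.
\item The set of pivots is constant on the orbits of $A_+^\times$.
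\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_\pi\subset H$ be the set of tuples that vanish at all positions before $\pi$. If $(\sigma,i,j)$ is a position and $i<l<j$, then at least one of $(\sigma,i,l)$ and $(\sigma,l,j)$ is a position, and it comes earlier. Hence $(yz)_{\pi'}=y_{\pi'}+z_{\pi'}$ for $y,z\in Q_\pi$ and all positions $\pi'\leq\pi$. So $Q_\pi$ is a subgroup containing $Q$, and $y\mapsto y_\pi$ is a homomorphism on it that kills $Q$.

An element $y\in C_w\cap Q_\pi$ vanishes at every triple before $\pi$, so $(uy)_{\pi'}=u_{\pi'}+y_{\pi'}$ for $\pi'\leq\pi$. By induction on $\pi$, two points $u,u'\in C_w$ therefore agree before $\pi$ if and only if $u^{-1}u'\in Q_\pi$, and then $u'_\pi-u_\pi=(u^{-1}u')_\pi$. For $u'=(1+x)\cdot u$ we have $u^{-1}u'\in(1+u^{-1}xu)Q$. This proves (1).

The group $1+\fr_\pi(u)$ is the stabilizer in $1+\fr$ of the coset $uQ_\pi$. Its dimension is thus constant on $(1+\fr)$-orbits, and so is that of the stabilizer of $uQ$. The pivots are the positions at which these dimensions drop. For $t\in T$, the form $x\mapsto\lambda_\pi^{tut^{-1}}(txt^{-1})$ is a nonzero multiple of $\lambda_\pi^u$. This proves (2).
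\end{proof}

\begin{proposition}\label{section}
Every orbit of $1+\fr$ on $C_w$ contains exactly one reduced point. The torus $T$ preserves the set of reduced points.
\end{proposition}

\begin{proof}
Run through the pivots of the orbit in order. By Lemma \ref{step}(1), the entry at each can be made zero without changing the earlier entries. This gives a reduced point.

Suppose that $u$ and $(1+x)\cdot u$ are reduced and first differ at $\pi$. Then $x\in\fr_\pi(u)$ and $\lambda^u_\pi(x)\neq0$. So $\pi$ is a pivot and both entries at $\pi$ are zero, a contradiction. The last assertion holds because $T$ rescales the entries and preserves the pivots.
\end{proof}

\section{Hodge and Newton invariants}\label{invariants}

Let $U\subset W$ be a subrepresentation of dimension $r$, and let $M_U$ be an $n\times r$ matrix whose columns are a basis of $U$. Write $[U:\rho]$ for the multiplicity of an irreducible representation $\rho$ in $U$.

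\begin{proposition}\label{hn}
For the filtered module $D(w,u)$ we have $t_N(U)=\sum_\rho[U:\rho]\,t_N(\rho)$ and
\[
t_H(U)=\sum_\sigma\ \min\Bigl\{\sum_{j\in J}w_\sigma(j)\ :\ \text{the rows $J$ of }u_\sigma^{-1}M_U\text{ have nonzero determinant}\Bigr\}.
\]
The weakly admissible points of $X$ form an open subset, and so do the points that give irreducible representations.
\end{proposition}

\begin{proof}
The first formula is the multiplicativity of the determinant. The contribution of $\sigma$ to $t_H(U)$ is the largest $t$ with $\bigwedge^rU\subset\Fil_\sigma^t\bigwedge^rW$. Expanding a generator of $\bigwedge^rU$ in the wedge products of the $u_\sigma e_j$ gives the second formula.

The subrepresentations of $W$ form a projective variety, on which $t_N$ is locally constant. The function $t_H$ is upper semicontinuous on the product of this variety with $X$. So the existence of a proper nonzero $U$ with $t_H(U)>t_N(U)$, or with $t_H(U)\geq t_N(U)$, is a closed condition on $X$.
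\end{proof}

If $W$ has no repeated constituent, its subrepresentations are the $N$-stable sums of constituents. Proposition \ref{hn} then turns \eqref{waeq} into finitely many inequalities. In general there are infinitely many $U$, and we need another test.

\section{The weakly admissible filtered modules}\label{wa}

Neither (R) nor (S) is assumed in this section.

\subsection{A determinantal criterion}

Assume that $t_H(W)=t_N(W)$. After a twist by a power of the cyclotomic character, all weights and all $t_N(\rho)$ are positive, where $\rho$ runs over the constituents of $W$. Let $\mathcal B$ be the algebra of linear operators on $W$ generated by $W_K$ and $N$. For each $\rho$ choose a primitive idempotent $f_\rho\in\mathcal B$ belonging to $\rho$, so that $\dim f_\rho U=[U:\rho]$. Let $m_0$ be a common denominator of the $t_N(\rho)$. For a positive multiple $m$ of $m_0$, put
\[
Y_m(U)=\bigoplus_{\sigma,\ j\geq1}(U\cap\Fil^j_\sigma)^{\oplus m},\qquad Z_m(U)=\bigoplus_\rho(f_\rho U)^{\oplus m\,t_N(\rho)}.
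\]
These spaces have dimensions $m\,t_H(U)$ and $m\,t_N(U)$. Let $\mathcal L_m$ be the space of linear maps $Y_m(W)\to Z_m(W)$ all of whose components have the form $v\mapsto f_\rho bv$ with $b\in\mathcal B$.

We use the following result, which is \cite[Thm.~1.8]{DM} together with the description of the null cone in \cite{Ki}. \emph{Let $\mathcal L$ be a linear space of maps between two $E$-vector spaces of dimension $\nu$. If $\dim\mathcal LY\geq\dim Y$ for every subspace $Y$, then $\mathcal L\otimes M_\nu(E)$ contains an invertible map.}

\begin{theorem}\label{det}
Let $m=m_0^2\,t_H(W)$.
\begin{enumerate}
\item The filtered module is weakly admissible if and only if $\mathcal L_m$ contains an invertible map $\xi$.
\item In that case $U\mapsto Y_m(U)$ is a bijection from the subrepresentations of the Galois representation $V$ to the subspaces of $Y_m(W)$ that are stable under $\xi^{-1}\mathcal L_m$. In particular, $V$ is irreducible if and only if $\xi^{-1}\mathcal L_m$ generates the full matrix algebra.
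\end{enumerate}
\end{theorem}

\begin{proof}
Let $m'$ be any positive multiple of $m_0$, and let $Y\subset Y_{m'}(W)$ be a subspace. Let $U$ be the subrepresentation generated by all components of all vectors in $Y$. The components of an element of $\mathcal L_{m'}$ can be chosen independently, so
\begin{equation}\label{shrunk}
Y\subset Y_{m'}(U),\qquad \mathcal L_{m'}Y=Z_{m'}(U).
\end{equation}
Since $\Fil^1_\sigma=W$, every subrepresentation $U$ arises in this way from $Y=Y_{m'}(U)$.

If $\xi\in\mathcal L_m$ is invertible, it embeds $Y_m(U)$ in $Z_m(U)$, and \eqref{waeq} follows. Conversely, \eqref{waeq} and \eqref{shrunk} give $\dim\mathcal L_{m_0}Y\geq\dim Y$ for all $Y$. Apply the quoted result with $\nu=m_0t_H(W)$, noting that $\mathcal L_{m_0}\otimes M_\nu(E)=\mathcal L_m$. This proves (1).

A subspace $Y$ is stable under $\xi^{-1}\mathcal L_m$ if and only if $\dim\mathcal L_mY=\dim Y$. By \eqref{waeq} and \eqref{shrunk}, this means that $Y=Y_m(U)$ with $t_H(U)=t_N(U)$. The last assertion is Burnside's theorem.
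\end{proof}

For $D(w,u)$, the columns of the $u_\sigma$ provide a basis of $Y_m(W)$. The determinant of the general element of $\mathcal L_m$ is then a polynomial $\Delta_w(u;z)$, where the $z$ are the coefficients of the elements $b$ in a basis of $\mathcal B$. Thus $D(w,u)$ is weakly admissible exactly when $\Delta_w(u;z)\neq0$ as a polynomial in $z$.

\subsection{The types that occur}

Suppose that $N=0$ or that Frobenius is semisimple. Then $W=\bigoplus_\rho\rho\otimes M_\rho$, where $\rho$ runs over the irreducible representations of $W_K$, and $M=\bigoplus M_\rho$ carries a nilpotent operator $\Theta$ with $\Theta M_\rho\subset M_{\rho'}$. If $N=0$, then $\Theta$ is the logarithm of the unipotent part of $\Phi$, and $\rho'=\rho$. Otherwise $\Theta$ is induced by $N$, and $\rho'$ is the twist of $\rho$ dictated by the relation between $N$ and $\Phi$. The subrepresentations of $W$ correspond to the graded $\Theta$-stable subspaces of $M$. For $j\geq0$ put
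\[
m_{\rho,j}=\dim(\ker\Theta\cap\Theta^jM)_\rho .
\]

A finitely supported array $a=(a_{\rho,j})$ of nonnegative integers is \emph{allowed} if, for all $\rho$ and $j$,
\[
a_{\rho,j}\leq b_{\rho,j}:=m_{\rho,j}+\sum_{l>j}(a_{\rho',l}-a_{\rho,l}).
\]
Put $r(a)=\sum a_{\rho,j}\dim\rho$. Take a set $\mathbf z_{\rho,j}$ of $a_{\rho,j}$ variables for each $(\rho,j)$, and let $c_{\rho,j}=\prod_{z\in\mathbf z_{\rho,j}}(1+z)$. Let $R_a$ be the ring of integral polynomials symmetric in each $\mathbf z_{\rho,j}$, modulo the homogeneous components of degree greater than $b_{\rho,j}-a_{\rho,j}$ of the series
\[
\prod_{l>j}c_{\rho',l}\Big/\prod_{l\geq j}c_{\rho,l}\qquad\text{(for all $\rho$ and $j$).}
\]
For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ with $r=r(a)$, let $s_I\in R_a$ be the Schur polynomial of the partition $(n-r+t-i_t)_{1\leq t\leq r}$, evaluated on all the variables, with those of $\mathbf z_{\rho,j}$ repeated $\dim\rho$ times.

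\begin{theorem}\label{occur}
A de Rham representation of type $(W,k)$ exists if and only if $\sum_{\sigma,i}k_{\sigma,i}=t_N(W)$ and
\[
\sum_\sigma\sum_{i\in I_\sigma}k_{\sigma,i}\leq\sum_{\rho,j}a_{\rho,j}\,t_N(\rho)
\]
for every allowed $a$ with $0<r(a)<n$ and all $r(a)$-element subsets $I_\sigma$ with $\prod_\sigma s_{I_\sigma}\neq0$ in $R_a$. An irreducible one exists if and only if, in addition, all these inequalities are strict.
\end{theorem}

\begin{proof}
Let $P_a$ be the variety of chains of graded subspaces $U^0\supset U^1\supset\cdots$ with $U^j\subset\Theta^jM$, $\Theta U^j\subset U^{j+1}$ and $\dim(U^j/U^{j+1})_\rho=a_{\rho,j}$. The space $U^0$ gives a subrepresentation of dimension $r(a)$ with Newton invariant $\sum a_{\rho,j}t_N(\rho)$. Every subrepresentation arises for some $a$, by taking $U^j=\Theta^jU^0$.

Choose the $U^j$ in order of decreasing $j$. Given the deeper terms, $(U^j/U^{j+1})_\rho$ is an arbitrary subspace of dimension $a_{\rho,j}$ in
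\[
\mathcal K=\bigl((\Theta^jM)_\rho\cap\Theta^{-1}U^{j+1}_{\rho'}\bigr)/U_\rho^{j+1}.
\]
The map $\Theta:(\Theta^jM)_\rho\to(\Theta^{j+1}M)_{\rho'}$ is onto, with kernel of dimension $m_{\rho,j}$. So $\mathcal K$ is a vector bundle of rank $b_{\rho,j}$, with total Chern class $c(U^{j+1}_{\rho'})/c(U^{j+1}_\rho)$. Hence $P_a$ is nonempty exactly when $a$ is allowed, and it is then a tower of Grassmann bundles. By \cite[Ex.~14.6.6]{Fu} its Chow ring is $R_a$, with $\mathbf z_{\rho,j}$ the Chern roots of the dual of $(U^j/U^{j+1})_\rho$. The class $s_I$ is the pullback to $P_a$ of the class of the Schubert variety
\[
\Omega_I(F)=\{U:\dim(U\cap F_{i_t})\geq t\text{ for all }t\},
\]
where $F$ is a complete flag in $W$.

By Proposition \ref{hn} it suffices to test general filtrations. Refine them to general complete flags $F_\sigma$. Then $t_H(U)$ is the largest of the sums $\sum_\sigma\sum_{i\in I_\sigma}k_{\sigma,i}$ for which $U\in\bigcap_\sigma\Omega_{I_\sigma}(F_\sigma)$. By Kleiman's theorem \cite{Kl}, the preimage of this intersection in $P_a$ is empty or of the expected codimension, and it supports an effective cycle of class $\prod_\sigma s_{I_\sigma}$. Since $P_a$ is projective, the preimage is nonempty exactly when this class is nonzero. Now apply Proposition \ref{dictionary}.
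\end{proof}

\section{Isomorphism classes}\label{classes}

\subsection{The list of isomorphism classes}

Assume (R) or (S). Under (S), let $\sigma_0$ be any embedding. For $u\in C_w$, let $\Gamma(u)$ be the graph on the vertices $1,\dots,s$ with one edge from $c(i)$ to $c(j)$ for each position $(\sigma,i,j)$ at which $u$ is nonzero. Loops and multiple edges are allowed. Run through the edges in order, keeping each one that does not close a cycle. The edges kept form the \emph{first spanning forest} of $\Gamma(u)$.

\begin{definition}\label{nf}
The pair $(w,u)$ is a \emph{normal form} if
\begin{itemize}
\item[(N1)] $w_{\sigma_0}$ is strictly decreasing on each marked block;
\item[(N2)] $u$ equals $0$ at each of its pivots;
\item[(N3)] $u$ equals $1$ on the first spanning forest of $\Gamma(u)$.
\end{itemize}
A \emph{family} consists of the normal forms with a given $w$, a given set of pivots and a given set of nonzero entries.
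\end{definition}

\begin{theorem}\label{list}
Assume \textup{(R)} or \textup{(S)}.
\begin{enumerate}
\item Every filtered module of type $(W,k)$ is isomorphic to $D(w,u)$ for exactly one normal form $(w,u)$.
\item The indecomposable summands of $D(w,u)$ are the subspaces $\langle e_i:c(i)\in\Gamma_0\rangle$, where $\Gamma_0$ runs over the connected components of $\Gamma(u)$.
\item There are finitely many families, each cut out of a torus by rank conditions on the forms $\lambda_\pi^u$. If $W$ has no repeated constituent, each family is a torus whose dimension is the first Betti number of its graph.
\item One family represents the general point of $X$, and it is a dense open subset of an affine space.
\item Under \textup{(R)}, every indecomposable de Rham representation of this type has endomorphism algebra $E$. If one exists, the family in \textup{(4)} has dimension $\delta$, and its weakly admissible members form a dense open subset.
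\end{enumerate}
\end{theorem}

\begin{proof}
(1) Regard each marked block as a subquotient of the $A$-module $W$. The filtration $\Fil_{\sigma_0}$ induces on it a filtration with distinct weights, that is, a complete flag. Condition (N1) says that this is the standard flag of the block. The group $A^\times$ acts on the marked blocks through $\prod_bGL_{m_b}(E)$, so every orbit contains a point satisfying (N1). An element of $A^\times$ that carries one such point to another preserves these standard flags, and hence lies in $A_+^\times$.

It remains to classify the orbits of $A_+^\times$ on the cells $C_w$ with $w$ satisfying (N1). By Proposition \ref{section}, these are the orbits of $T$ on the reduced points. An element $t\in T$ multiplies the entry at $(\sigma,i,j)$ by $t_{c(i)}/t_{c(j)}$. So the entries on a spanning forest can all be scaled to $1$. An element that preserves these values is constant on each component of $\Gamma(u)$, and therefore fixes $u$.

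(2) By the above, an automorphism of $D(w,u)$ has the form $tg$ with $t\in T$ and $g\in1+\fr$. The point $g\cdot u=t^{-1}ut$ is reduced, so it equals $u$. Hence $t$ is constant on the components. The endomorphism algebra is spanned by its units, so it lies in $A_+$, and its image in $\mathfrak t$ consists of functions constant on the components. All such functions commute with $u$ and are endomorphisms. Since $\fr$ is nilpotent, the characteristic functions of the components form a complete set of primitive idempotents.

(3) The nonzero entries off the forest range over a torus. Prescribing the pivots means prescribing the rank of each initial segment of the forms $\lambda^u_\pi$.

An object of finite length with no repeated constituent has no nonzero nilpotent endomorphism. Indeed, if $f\neq0$ and $f^2=0$, then the constituents of the image of $f$ occur both in $\ker f$ and in the quotient by $\ker f$. So if $W$ has no repeated constituent, then $A=\mathfrak t$ and there are no pivots.

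(4) Since $X$ is irreducible, $A^\times C_w$ is dense for some $w$ satisfying (N1). The points of $C_w$ at which all the ranks in (3) are maximal form a dense open subset $O$, stable under $A_+^\times$. They all have the same set $\Pi$ of pivots. The reduced points of $O$ form its intersection with the linear space $\{u:u_\pi=0\text{ for }\pi\in\Pi\}$. This intersection is open in that space, and it is nonempty by Proposition \ref{section}. Require the other entries to be nonzero and set those on the forest equal to $1$. The result is a dense open subset of an affine space, and the orbits of its points fill a dense subset of $X$.

(5) Under (R), the constituents of a de Rham representation have disjoint sets of weights at $\sigma_0$, so none is repeated. By the remark in (3), an indecomposable one has endomorphism algebra $E$. By semicontinuity the general point of $X$ then also has endomorphism algebra $E$, and its orbit has codimension $\delta$. The last assertion follows from Proposition \ref{hn}.
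\end{proof}

Direct summands of a weakly admissible module are weakly admissible. So Theorem \ref{A} follows from Proposition \ref{dictionary} and Theorems \ref{det} and \ref{list}.

\begin{example}
Let $W$ be the sum of two distinct characters, with $N=0$. The graph has two vertices, and one edge for each embedding at which the filtration is nontrivial and its line is not an eigenline. If there are $g\geq1$ edges, the family has $g-1$ parameters. This recovers the count behind \cite[Cor.~7.2(2)]{Do1}.
\end{example}

\begin{example}
Let $K=\Qp$, $n=3$ and $k_1>k_2>k_3$. Let $W$ be unramified with $N=0$ and $\Phi=\alpha\exp(x)$, where $xe_3=e_2$, $xe_2=e_1$, $xe_1=0$, and $v_p(\alpha)$ is the mean $\bar k$ of the weights. Then $s=1$ and $\fr=\langle x,x^2\rangle$. Condition \eqref{waeq} reads $w(1)\leq\bar k\leq w(3)$. With the triples ordered as $12,23,13$, the list is as follows.
\begin{itemize}
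\item $w=(k_3,k_2,k_1)$, with $u_{12}=u_{13}=0$ and $u_{23}\in E$ arbitrary. These are all irreducible.
\item $w=(k_2,k_3,k_1)$ and $u=1$, if $k_2\leq\bar k$.
\item $w=(k_3,k_1,k_2)$ and $u=1$, if $k_2\geq\bar k$.
\end{itemize}
The last two are reducible exactly when $k_2=\bar k$, and they are never split.
\end{example}

\subsection{Arbitrary weights}

We now prove Theorem \ref{B}. Let $\mathfrak p_\sigma$ be the algebra of linear operators preserving one fixed filtration with weights $k_\sigma$, and put $A'=A\times\prod_\sigma\mathfrak p_\sigma$. The group $A'^\times$ acts linearly on the space $\mathbb M$ of tuples $(y_\sigma)$ of $n\times n$ matrices, by $y_\sigma\mapsto gy_\sigma b_\sigma^{-1}$. The scalars $\mathbb G_m\subset A'^\times$ act trivially. The stack $\mathcal X=[X/A^\times]$ is the open substack of $[\mathbb M/A'^\times]$ on which all $y_\sigma$ are invertible. The dimensions of the simple $A'$-modules are the multiplicities in the definition of $h$.

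A sheaf has \emph{weight one} if the scalars act on it by the identity character. Recall that the index of a $\mathbb G_m$-gerbe over a field divides the rank of every vector bundle of weight one, and that the gerbe has a point over a field extension whose degree is the index \cite[\S3.1]{Li}.

\begin{proof}[Proof of Theorem \ref{B}]
(1) The weakly admissible indecomposable points form a constructible subset of $\mathcal X$. By Noetherian induction it suffices to list the points of a dense open part of an integral locally closed substack consisting of such points. After shrinking, this substack is a gerbe over an affine variety $B$. Let $\mathcal G$ be its generic fibre, a gerbe over $F=E(B)$.

The automorphism groups are unit groups of local algebras, and hence products of $\mathbb G_m$ with a unipotent group. Rigidifying along the unipotent part gives a $\mathbb G_m$-gerbe $\overline{\mathcal G}$ over $F$. Each simple $A'$-module defines a bundle of weight one on $\mathcal G$. Filter it by successive invariants of the unipotent part. The associated graded bundle has the same rank and descends to $\overline{\mathcal G}$. So the index $i$ of $\overline{\mathcal G}$ divides $h$, and $\overline{\mathcal G}$ has a point over a field $F'$ of degree $i$ over $F$.

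This point lifts to $\mathcal G$. Indeed, a gerbe with unipotent band over a field of characteristic zero is neutral, by d\'evissage to vector groups. It lifts further to $X$, because $A^\times$-torsors over a field are trivial. Spreading out gives a finite \'etale cover of degree $i\leq h$ of a dense open subset of $B$, together with a morphism from this cover to $X$. Each class above that open subset occurs exactly $i$ times.

(2) The irreducible points form a dense open substack of $\mathcal X$, with automorphism groups $\mathbb G_m$. Let $\mathcal G$ be its generic gerbe and $F$ the field over which it lies. The number of occurrences of the general class is the sum of the degrees $[E(S):F]$, taken over the components $S$ of the list that dominate the space of classes. For such an $S$, put $t=[E(S):F]$. The gerbe becomes trivial over $E(S)$, where it carries a line bundle of weight one. The direct image of this line bundle on $\mathcal G$ has weight one and rank $t$. It remains to show that $h$ divides $t$.

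Extend this bundle to an $A'^\times$-equivariant coherent sheaf on $\mathbb M$, and let $\mathcal F$ be the summand of weight one. Since $\mathbb M$ is smooth, a finite free resolution at the origin gives
\[
t=\sum_i(-1)^i\dim\operatorname{Tor}_i^{\mathcal O_{\mathbb M,0}}(\mathcal F_0,E).
\]
The origin is a fixed point, so each term is a representation of $A'^\times$ of weight one. The algebra $A'$ contains $M_h(E)$ as a unital subalgebra, because $h$ divides the dimension of every simple $A'$-module. The group $GL_h(E)$ contains two elements whose commutator is a scalar $\zeta$ of order $h$. Taking determinants on a representation of weight one and dimension $q$ gives $\zeta^q=1$, so $h$ divides $q$. Hence $h$ divides $t$.
\end{proof}

\section{Some consequences}\label{consequences}

\begin{corollary}\label{prime}
If $n$ is prime, then for every $K$ the indecomposable de Rham representations of each $n$-dimensional type have an algebraic list without repetition. If $n$ is composite and $d\geq3$, there is a crystalline type of dimension $n$, with weights in $\{0,1\}$, whose irreducible representations have no such list.
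\end{corollary}

\begin{proof}
The number $h$ divides $n$. If $h=n>1$, then $W$ is a multiple of a character and the filtrations are trivial, so no module of this type is indecomposable. The first assertion thus follows from Theorem \ref{B}(1).

Let $n=hl$ with $h,l\geq2$. Take $W=\bigoplus_{i=1}^l\chi_i\otimes E^h$ with $N=0$, where the $\chi_i$ are distinct unramified characters with $t_N(\chi_i)=d/l$. Put $\Fil^0_\sigma=W$, $\Fil_\sigma^2=0$ and
\[
\Fil^1_\sigma=\{(x_{\sigma,1}v,\dots,x_{\sigma,l}v):v\in E^h\},\qquad x_{\sigma,i}\in GL_h(E).
\]
Take $x_{\sigma,1}=x_{\sigma_0,i}=1$, and choose the remaining $(d-1)(l-1)\geq2$ matrices so that they generate $M_h(E)$. For $U=\bigoplus\chi_i\otimes U_i$ we have
\[
t_H(U)=\sum_\sigma\dim\bigcap_ix_{\sigma,i}^{-1}U_i\leq d\min_i\dim U_i\leq t_N(U).
\]
Equality holds exactly when all the $U_i$ coincide and are stable under every $x_{\sigma,i}$, that is, for $U=0$ and $U=W$. So this type contains an irreducible representation. The greatest common divisor of its multiplicities is $h$, and Theorem \ref{B}(2) applies.
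\end{proof}

Dousmanis observed that infinite families of two-dimensional crystalline representations of the same type appear when $K\neq\Qp$ \cite[\S7]{Do1}. For distinct weights we can say exactly when infinite families occur.

\begin{corollary}\label{rigid}
Let $V$ be an indecomposable de Rham representation of dimension $n\geq2$ whose weights are distinct at every embedding. Then $V$ is the only indecomposable representation of its type in the following two cases:
\begin{enumerate}
\item $n=2$, $K=\Qp$ and $\dim\End(W)=2$;
\item $n=2$, $[K:\Qp]=3$ and $W\simeq\chi\oplus\chi$ for a character $\chi$.
\end{enumerate}
In every other case there are uncountably many indecomposable representations of its type.
\end{corollary}

\begin{proof}
By Theorem \ref{list}(5), the orbit of each indecomposable representation has codimension $\delta=dn(n-1)/2-e+1$ in $X$, where $e=\dim A$. If $\delta=0$ there is one such orbit, since $X$ is irreducible. If $\delta>0$ there are uncountably many. So we must find the cases with $\delta=0$.

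The commutant of a nonscalar matrix of size $n$ has dimension at most $(n-1)^2+1$. For $d\geq2$ this gives $\delta>0$ unless $W$ is a multiple of a character. In that case $\delta=(n-1)(dn/2-n-1)$, which vanishes only for $(n,d)=(2,3)$. For $d=1$ and $n=2$ we have $\delta=2-e$. It remains to exclude the case $d=1$, $n\geq3$, $e=n(n-1)/2+1$.

For a constituent $\rho$ of $W$ put $m_\rho=[W:\rho]$, $a_\rho=\dim\Hom(\rho,W)$ and $b_\rho=\dim\Hom(W,\rho)$. Then $a_\rho,b_\rho\leq m_\rho$, and the left exactness of $\Hom$ gives
\begin{equation}\label{bounds}
e\leq\sum_\rho a_\rho m_\rho,\qquad e\leq\sum_\rho b_\rho m_\rho .
\end{equation}
So some constituent $\chi$ has multiplicity $m\geq n/2$. It is a character, since otherwise $e\leq n^2/4$. Put $r=n-m$, $a=a_\chi$ and $b=b_\chi$.

We claim that $a+b\leq n$. Let $F_1\subset\dots\subset F_n$ be the Hodge flag. If $a+b>n$, there is a nonzero $v\in F_{n-a+1}$ spanning a copy of $\chi$, and a nonzero map $f:W\to\chi$ that kills $F_{n-a}$. Then $y\mapsto f(y)v$ is an endomorphism of rank one of the filtered module. This contradicts $\End(V)=E$ and proves the claim.

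By \eqref{bounds}, $e\leq\min(a,b)\,m+r^2$. If $\min(a,b)<n/2$, this is at most $n(n-1)/2$, both when $r<n/2$ and when $r=n/2$. Hence $n=2l$ and $a=b=l\geq2$. The inequality $2l^2-l+1=e\leq l(2l-r)+r^2$ now gives $r(l-r)\leq l-1$, where $0\leq r\leq l$. We use repeatedly that if $a_\rho=b_\rho=m_\rho$, then $\rho^{\oplus m_\rho}$ is a direct summand of $W$.

If $r=l$, then $\chi^{\oplus l}$ splits off, and $e-l^2$ is the dimension of the commutant of an $l$-dimensional representation.

If $0<r<l$, then $r(l-r)=l-1$, so both bounds \eqref{bounds} are equalities. This forces a single further constituent $\rho$, with $a_\rho=b_\rho=m_\rho=r$. Thus for every $r<l$, including $r=0$, the representation $W$ is the sum of $\rho^{\oplus r}$ and a representation whose only constituent is $\chi$. The latter has $N=0$ and $l$ Jordan blocks. So $e-l^2$ is the sum of the squares of the parts of a partition of $l$.

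In all cases $e-l^2$ is either $l^2$ or at most $(l-1)^2+1$. Neither is compatible with $e-l^2=l^2-l+1$ and $l\geq2$.
\end{proof}

\end{document}
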